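\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fm{\mathfrak{m}}
\def\dint{\textup{d}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\TV{d_{\mathrm{TV}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{\bfseries Sharp bounds for the Poisson approximation\\ of Schl\"afli random cones in all dimensions}
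\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The profile of the Schl\"afli random cone generated by $n$ uniform linear hyperplanes in $\RR^{d+1}$ is dilated by a factor $a$ and compared with the typical cell of a stationary and isotropic Poisson hyperplane tessellation in $\RR^d$. Their total variation distance is determined up to universal constants, for all $n>d\geq1$ and $a>0$. For the usual factor $a=n$ it is of order $\min\{1,d^{3/2}/n\}$. Some factor makes it tend to zero if and only if $n/d^{5/4}\to\infty$, and then $a=n-d$ does so. In fixed dimension the first-order correction to the limit law is identified.
\end{abstract}

\section{Introduction and description of the main results}

\subsection{Introduction}

Random hyperplanes through the origin cut $\RR^{d+1}$ into polyhedral cones. A uniformly selected cone of this tessellation, the Schl\"afli random cone, was studied by Cover and Efron \cite{CE} and by Hug and Schneider \cite{HS16}. Kabluchko, Temesvari and Th\"ale \cite[Theorem~1.1]{KTT} found its limit when the dimension is fixed and the number $n$ of hyperplanes grows: a cross-section of the cone, multiplied by $n$, converges weakly to the typical cell of a Poisson hyperplane tessellation. Their proof uses Scheff\'e's lemma, so it also gives convergence in total variation, but it provides no rate. An earlier limit theorem for cones generated by random points on a half-sphere is contained in \cite{KMTT}, and limits of mean values for lower-dimensional faces were computed in \cite{KT}.

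When the dimension grows with $n$, threshold phenomena are known for expected face numbers and other mean values of random cones; see \cite{GKT,HS22}. We are not aware of a quantitative form of the theorem of \cite{KTT}, or of a version of it in growing dimension. In this paper we find the order of the approximation error simultaneously in $n$, in $d$ and in the scaling factor.

\subsection{Definition of the random cone and the typical cell}

Let $n>d\geq 1$. Almost surely, $n$ independent uniformly distributed linear hyperplanes divide $\RR^{d+1}$ into
\begin{equation}\label{eq:count}
C(n,d+1)=2\sum_{i=0}^d\binom{n-1}{i}=2\sum_{0\le j\le d/2}\binom{n}{d-2j}
\end{equation}
cones \cite[Lemma~8.2.1]{SW}. The \textbf{Schl\"afli random cone} $S_n$ is one of them, chosen uniformly. Pick a uniform point of $S_n\cap\SS^d$ and intersect $S_n$ with the affine tangent space of $\SS^d$ at this point. We identify the tangent space isometrically with $\RR^d$ so that the point becomes the origin. The resulting random closed set $P_n\subset\RR^d$ is the \textbf{profile} of $S_n$. It may be unbounded.

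Let $\sigma$ be the uniform distribution on $\SS^{d-1}$ and $\omega_d$ the surface area of $\SS^{d-1}$. We write hyperplanes in $\RR^d$ as $\{x:\langle u,x\rangle=t\}$ with $u\in\SS^{d-1}$ and $t>0$, and consider the Poisson hyperplane process with intensity measure
$$
\Theta=\lambda\,\sigma(\dint u)\,\dint t,\qquad \lambda:=\frac{2\omega_d}{\omega_{d+1}}=\frac{2}{\sqrt\pi}\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}.
$$
Let $Z_0$ be its zero cell, and let $Z$ be its \textbf{typical cell}, translated so that a uniform point of the cell lies at the origin. The theorem of \cite{KTT} says that $nP_n\to Z$ weakly for fixed $d$.

\subsection{Main results}

We write $\TV(X,X')=\sup_A|\PP[X\in A]-\PP[X'\in A]|$. The letters $c,C$ denote positive constants which may change from line to line. They are universal unless a dependence is indicated. The notation $f\asymp g$ means $cg\le f\le Cg$.

\begin{theorem}\label{thm:main}
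For all $n>d\geq1$ and $a>0$,
$$
\TV(aP_n,Z)\asymp\min\{1,\Delta\},\qquad\text{where}\quad
\Delta:=\frac dn+\frac{d^{5/2}}{n^2}+\sqrt d\,\Big|\log\frac a{n-d}\Big|.
$$
Along any sequence of triples $(n,d,a)$, the distance tends to $1$ if and only if $\Delta\to\infty$.
\end{theorem}

The choices $a=n$ and $a=n-d$ give two different thresholds.

\begin{corollary}
For all $n>d\geq1$,
\begin{align*}
\TV(nP_n,Z)&\asymp\min\Big\{1,\frac{d^{3/2}}n\Big\},\\
\inf_{a>0}\TV(aP_n,Z)\asymp\TV((n-d)P_n,Z)&\asymp\min\Big\{1,\frac dn+\frac{d^{5/2}}{n^2}\Big\}.
\end{align*}
\end{corollary}

The threshold $d^{5/4}$ persists if the factor is allowed to depend on the cone. To state this, let $\sh(P)$ be the \textbf{shape} of a set $P$, that is, its class under the dilations $P\mapsto sP$, $s>0$.

\begin{theorem}\label{thm:shape}
For all $n>d\geq1$,
$$
\TV(\sh(P_n),\sh(Z))\asymp\min\Big\{1,\frac{d^{5/2}}{n^2}\Big\}.
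$$
This distance tends to $1$ if $n/d^{5/4}\to0$.
\end{theorem}

In fixed dimension the leading error term is explicit.

\begin{theorem}\label{thm:fixed}
Let $d+k$ be the number of facets of $Z$, let $\Phi$ be the $\Theta$-measure of the set of hyperplanes meeting $Z$, and put $\Psi:=k+2d(\Phi-k)-(\Phi-k)^2$. For all measurable $F$ with $|F|\le1$,
$$
\Big|\EE F(nP_n)-\EE F(Z)-\frac1{2n}\EE[F(Z)\Psi]\Big|\le\frac{C_d}{n^2}.
$$
In particular, $n\,\TV(nP_n,Z)\to\frac14\EE|\Psi|>0$ as $n\to\infty$.
\end{theorem}

The three terms of $\Delta$ have the following origin. Given its shape, the size of $Z$ is gamma distributed, while that of $P_n$ is nearly beta distributed. Comparing these laws gives the first and the third term. The second term comes from the curvature of the sphere, which tilts the law of the shape by roughly $\exp(-dM/(2n^2))$. Here $M$ is a compensated sum of the squared distances of the facets from the origin.

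The main difficulty is to show that $M$ fluctuates on the scale $d^{3/2}$, although both of its parts are of order $d^2$. Poisson variance formulas do not apply directly, because $Z$ is the zero cell weighted by its inverse volume. We obtain exact moment identities instead, by expanding the cell count \eqref{eq:count} in the curvature. Their remainder terms are small because the diameter of $Z$ is of order at most $d^{2/3}$, which we prove with Gordon's comparison inequality. The idea of working with densities on a space of polytopes is taken from \cite{KTT}.

\medbreak

Section~\ref{sec:dens} contains the density formulas, and Section~\ref{sec:cell} the estimates for the typical cell. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Densities of random polytopes}\label{sec:dens}

In this section we express the laws of $Z$ and $P_n$ in common coordinates. Throughout,
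$$
N:=n-d,\qquad \eps:=\frac{d^{5/2}}{n^2},\qquad p:=\frac{d+1}2,\qquad \varphi(t):=(1+t^2)^{-p}.
$$
Further, $(n)_j$ is the falling factorial, $x_\pm:=\max\{\pm x,0\}$, and $\|\cdot\|_q$ is the $L^q$-norm of a random variable. For a standard Gaussian vector $g$ in $\RR^d$ one has $\lambda=\sqrt{2/\pi}\,\EE|g|\le\sqrt d$.

\subsection{A reference measure}

Let $\cP_o$ be the set of polytopes in $\RR^d$ with the origin in their interior. For $P\in\cP_o$ let $m$ be the number of facets, $k:=m-d$, and $t_1,\dots,t_m$ the distances of the facet hyperplanes from the origin. Let $h$ be the support function, $w(u):=h(u)+h(-u)$ the width and $D$ the diameter. We write $[P]$ for the set of hyperplanes meeting $P$, and $\av_P$ for the average over $y\in P$ with respect to Lebesgue measure. Define
\begin{gather*}
T_j:=\sum_{i=1}^mt_i^j,\qquad A_j:=\int_{[P]}t^j\,\dint\Theta=\frac\lambda{j+1}\int h^{j+1}\,\dint\sigma,\qquad I_j:=\av_P|y|^j,\\
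\Phi:=A_0,\qquad \mu_j:=A_j/\Phi,\qquad M:=T_2-A_2.
\end{gather*}
The $\mu_j$ are the moments of the probability measure $\nu$ on $(0,\infty)$ with the non-increasing density $\lambda\,\sigma(h>t)/\Phi$. The inequalities of Jensen and Cauchy--Schwarz, applied to $h$, give
\begin{equation}\label{eq:mu}
\mu_j\geq\frac{(\Phi/\lambda)^j}{j+1},\qquad \mu_2^2\le\frac59\,\mu_4.
\end{equation}

For hyperplanes $H_1,\dots,H_m$ let $P$ be the intersection of the half-spaces which they bound and which contain the origin. Define a measure on $\cP_o$ by
$$
\fm(\,\cdot\,):=\frac{d!\,\omega_{d+1}}2\sum_{m>d}\frac1{m!}\int\frac{\ind\{P\in\cdot\,,\ P\text{ has $m$ facets}\}}{\vol(P)}\,\Theta^m(\dint(H_1,\dots,H_m)).
$$

\begin{lemma}\label{lem:dens}
The law of $Z$ has $\fm$-density $e^{-\Phi}$. The law of $P_n$, restricted to $\cP_o$, has $\fm$-density
$$
f_n(P)=\ind\{m\le n\}\,\frac{2\,(n)_m}{d!\,C(n,d+1)}\cdot\frac{\prod_i\varphi(t_i)}{\av_P\varphi(|y|)}\Big(1-\int_{[P]}\varphi(t)\,\dint\Theta\Big)^{n-m}.
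$$
Moreover, $P_n$ is unbounded with positive probability.
\end{lemma}

\begin{proof}
The law of $Z_0$ has density $\vol/\EE\vol(Z)$ with respect to that of $Z$, and $\EE\vol(Z)=d!\,\omega_{d+1}/2$; see \cite[Theorem~10.4.1]{SW} and \cite[Section~4.2]{KTT}. The first claim follows from the multivariate Mecke formula, since $e^{-\Phi}$ is the probability that no further hyperplane meets $P$.

Fix $e\in\SS^d$. Let $P'$ be the section, in the tangent space at $e$, of the cone containing $e$. The normalized solid angle of this cone is $\alpha$, say. Fubini's theorem and orthogonal invariance give $\EE F(P_n)=\EE[F(P')/\alpha]/C(n,d+1)$, as in \cite[Lemma~3.1]{KTT}. If $P'$ is bounded, then $\alpha=\omega_{d+1}^{-1}\int_{P'}\varphi(|y|)\,\dint y$. The angle between $e$ and a uniform linear hyperplane has density $\lambda\cos^{d-1}$ on $(0,\pi/2)$. Taking its tangent, we see that the traces of the $n$ hyperplanes in the tangent space are independent with law $\varphi(t)\,\dint\Theta$. Choosing the $m$ traces which carry facets gives $f_n$. Finally, $P'$ is unbounded if all $n$ normal vectors lie in a common half-space.
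\end{proof}

\subsection{Size and shape}

We represent the shape of $P\in\cP_o$ by the polytope $kP/\Phi(P)$, and we put $K:=\sh(Z)$. Thus $\Phi(K)=k$. On polytopes with $d+k$ facets the measure $\fm$ is homogeneous of degree $k$ under dilations. It is therefore the product of $s^{k-1}\dint s$ and a measure on shapes, and the latter is identified by inserting the density $e^{-\Phi}$. This gives
\begin{equation}\label{eq:polar}
\int F\,\dint\fm=\EE\int_0^\infty F(sK)\,\frac{k^ks^{k-1}}{(k-1)!}\,\dint s .
\end{equation}
In particular $Z=\xi K$, where, given $K$, the variable $k\xi=\Phi(Z)$ has the gamma distribution with shape parameter $k$ and rate $1$. This is Miles' complementary theorem; see \cite{Miles,BL,BCR}.

On $\{k\le N\}$ let $Y$ have, given $K$, the beta distribution with parameters $k$ and $N-k+1$. This is the law of the $k$th smallest of $N$ uniform points in $[0,1]$. The formulas for beta moments, and Markov's inequality for a binomial variable, yield
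\begin{equation}\label{eq:beta}
\EE[(Y/k)^j\,|\,K]\le\frac{j!}{N^j},\qquad \EE[(NY-k)^2\,|\,K]\le k,\qquad \PP[Y\le\delta k/N\,|\,K]\le\delta .
\end{equation}
The \textbf{flat model} is $\widetilde P_n:=(Y/k)K$ on $\{k\le N\}$, and $\widetilde P_n:=\emptyset$ otherwise. By \eqref{eq:polar}, its $\fm$-density is $(N)_k(1-\Phi)^{N-k}\ind\{k\le N,\Phi<1\}$.

For a given shape $K$ and $s>0$ put
\begin{gather*}
\bar\varphi(s):=\int\varphi(st)\,\nu(\dint t),\qquad v(s):=\av_K\varphi(s|y|),\qquad G(s):=\int_{[sK]}\varphi(t)\,\dint\Theta=sk\bar\varphi(s),\\
R(s):=\frac{\prod_i\varphi(st_i)}{\bar\varphi(s)^k\,v(s)}\cdot\frac{G(s)}{sG'(s)} .
\end{gather*}
The function $G$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. Let $\zeta:=G^{-1}(Y)$ and note that $\zeta\geq Y/k$. Finally, put $\beta:=2\binom nd/C(n,d+1)$. From \eqref{eq:count} and $\binom n{d-i}\le(d/N)^i\binom nd$ we get
\begin{equation}\label{eq:b}
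1-d^2/N^2\le\beta\le1 .
\end{equation}

\begin{lemma}\label{lem:ratio}
For $k\le N$ and $s<1/k$, the ratio of the densities of $P_n$ and $\widetilde P_n$ at $sK$ is
\begin{equation}\label{eq:ell}
\ell=\beta\,\frac{\prod_i\varphi(st_i)}{v(s)}\Big(\frac{1-G(s)}{1-sk}\Big)^{N-k}.
\end{equation}
For measurable $F\geq0$,
\begin{equation}\label{eq:R}
\EE[F(P_n);\,P_n\in\cP_o]=\beta\,\EE[F(\zeta K)R(\zeta);\,k\le N].
\end{equation}
\end{lemma}

\begin{proof}
Since $(n)_m=(n)_d(N)_k$, we have $f_n(sK)=\beta(N)_k(1-G(s))^{N-k}\prod_i\varphi(st_i)/v(s)$. This gives \eqref{eq:ell}. For \eqref{eq:R}, apply \eqref{eq:polar} to $Ff_n$ and substitute $y=G(s)$.
\end{proof}

\subsection{Sums over facets}

\begin{lemma}\label{lem:facets}
Put $Z_{u,t}:=\{x\in Z:\langle u,x\rangle\le t\}$. For measurable $f\geq0$,
$$
\EE\sum_{i=1}^mf(Z,t_i)=\lambda\,\EE\int\!\!\int_{-h(-u)}^{h(u)}\av_{Z_{u,t}}f\big(Z_{u,t}-y,\,t-\langle u,y\rangle\big)\,\dint t\,\sigma(\dint u).
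$$
\end{lemma}

\begin{proof}
Pass from $Z$ to $Z_0$, apply the Mecke formula and pass back. The left-hand side becomes
$$
\lambda\,\EE\int\!\!\int_0^{h(u)}f(Z_{u,t},t)\,\frac{\vol(Z)}{\vol(Z_{u,t})}\,\dint t\,\sigma(\dint u).
$$
Replace $Z$ by $Z-y$ with $y$ uniform in $Z$, which does not change its law. Then take $t+\langle u,y\rangle$ as the new variable and use Fubini's theorem.
\end{proof}

\section{The typical cell in high dimensions}\label{sec:cell}

This section provides estimates for $Z$ with constants that do not depend on the dimension.

\subsection{Diameter and width}

We use Gordon's inequality \cite{Gordon} in the form of \cite[Theorem~II.1(i)]{TOH}, with the level there decreasing to $0$. Let $\cX\subset\SS^{d-1}$ and $\cY\subset\RR^r$ be compact and let $\psi$ be continuous. If $\Xi\in\RR^{r\times d}$, $\eta\in\RR^r$ and $g\in\RR^d$ have independent standard Gaussian entries, then
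\begin{equation}\label{eq:gordon}
\begin{split}
&\PP\Big[\min_{x\in\cX}\max_{y\in\cY}\{\langle y,\Xi x\rangle+\psi(x,y)\}\le0\Big]\\
&\qquad\le2\,\PP\Big[\min_{x\in\cX}\max_{y\in\cY}\{\langle\eta,y\rangle+|y|\langle g,x\rangle+\psi(x,y)\}\le0\Big].
\end{split}
\end{equation}

\begin{proposition}\label{prop:diam}
For all $q\geq1$ and $u\in\SS^{d-1}$, the typical cell satisfies
$$
\|D\|_q\le C_q\,d^{2/3}\qquad\text{and}\qquad\|w(u)\|_q\le C_q\,d^{1/2}.
$$
\end{proposition}

\begin{proof}
By isotropy we may take $u=e_d$. Inequalities, maxima and positive parts of vectors are understood coordinatewise.

\smallskip\noindent\emph{Step 1: a Gaussian representation.}
The hyperplanes can be generated as $\{x:\langle g,x\rangle=\tau\}$ from a Poisson process of pairs $(g,\tau)\in\RR^d\times\RR$. Its intensity measure is the product of the standard Gaussian measure and $(2\pi)^{-1/2}\dint\tau$. Thus
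$$
Z_0=\{x:\langle g_l',x\rangle\le\tau_l\text{ for all }l\},
$$
where $0<\tau_1<\tau_2<\dots$ is a Poisson process of rate $\sqrt{2/\pi}$ and the $g_l'$ are independent standard Gaussian vectors.

Every vertex of the tessellation is the lowest vertex, in direction $e_d$, of exactly one cell. Apply the Mecke formula to the $d$ hyperplanes through the vertex, and take the vertex as a variable in place of their $d$ offsets. This gives the familiar representation of the typical cell with its lowest vertex at the origin:
$$
Z'=\{x:Wx\le0\}\cap Z_0 .
$$
Here $W$ is a $d\times d$ matrix independent of $Z_0$, with rows $g_1,\dots,g_d$. Its density with respect to the standard Gaussian law is proportional to $|\det W|\,\ind\{-e_d\in\pos(g_1,\dots,g_d)\}$. Since $D$ and $w$ are translation invariant, it suffices to treat $Z'$.

Define a unit vector $b$ and $\rho>0$ by $W^\top b=-\rho e_d$. Let $J$ be the $(d-1)$-volume of the parallelepiped spanned by the first $d-1$ columns of $W$. Then $|\det W|=J\rho$, and the indicator equals $\ind\{b\geq0\}$. By the linear Blaschke--Petkantschin formula \cite[Theorem~7.2.1]{SW}, conditioning these columns on their span $b^\perp$ produces one more factor $J$. Hence we may write
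$$
W=(\mathrm{Id}-bb^\top)\widetilde W-\rho\,be_d^\top
$$
and describe the law as follows. Under a reference measure $\PP_0$ the objects $b,\rho,\widetilde W,Z_0$ are independent, $b$ is uniform on $\SS^{d-1}\cap[0,\infty)^d$, $\rho$ has density $\rho e^{-\rho^2/2}$, and $\widetilde W$ is standard Gaussian. The true law has $\PP_0$-density $J^2/\EE_0J^2$, which does not affect $\rho$. Under $\PP_0$, $J^2$ is a product of independent variables $\chi^2_1,\dots,\chi^2_{d-1}$. Therefore $\EE_0J^4/(\EE_0J^2)^2=d(d+1)/2$, and
\begin{equation}\label{eq:change}
\PP[\,\cdot\,]\le d\,\PP_0[\,\cdot\,]^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: a rough bound.}
Take a $1/(4\sqrt d)$-net of $\SS^{d-1}$ with at most $(9\sqrt d)^d$ points. For a net point $x_0$, the number of $l$ with $\langle g'_l,x_0\rangle\geq1$, $|g'_l|\le2\sqrt d$ and $\tau_l<r/2$ is Poisson with mean at least $cr$. Any such $l$ excludes from $Z_0$ all points $rx$ with $|x-x_0|\le1/(4\sqrt d)$. So $Z_0$ meets $r\SS^{d-1}$ with probability at most $(9\sqrt d)^de^{-cr}$, and
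\begin{equation}\label{eq:rough}
\|D(Z')\|_q\le\|D(Z_0)\|_q\le C_qd^2 .
\end{equation}
We may therefore assume that $d$ is large.

\smallskip\noindent\emph{Step 3: comparison.}
Work under $\PP_0$ and condition on a value $\rho\le d^{1/10}$. Call a unit vector $x$ \emph{$j$-feasible} if $Wx\le0$ and $\langle g'_l,x\rangle\le1$ for $l\le j$. With a large universal constant $C_0$ put
\begin{gather*}
j_*:=\lceil C_0(1+\rho)^2d^{2/3}\rceil\le d,\qquad \cX_{j_*}:=\SS^{d-1},\\
\cX_0:=\{x\in\SS^{d-1}:x_d^2\geq C_0(1+\rho)^2d^{-1/3}\}.
\end{gather*}
We claim that, for $j\in\{0,j_*\}$, the set $\cX_j$ contains a $j$-feasible vector with probability at most $Ce^{-cd^{1/3}}$.

Let $\alpha:=d^{5/6}$ and
$$
\cY:=\{(y,y')\in b^\perp\times[0,\infty)^j:\ y+\alpha b\geq0,\ |(y,y')|\le2\sqrt d\}.
$$
If $x$ is $j$-feasible and $(y,y')\in\cY$, then $\langle y+\alpha b,Wx\rangle\le0$, and so
$$
\langle y,\widetilde Wx\rangle+\sum_{l\le j}y'_l\langle g'_l,x\rangle-\alpha\rho x_d-\sum_{l\le j}y'_l\le0 .
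$$
We apply \eqref{eq:gordon} conditionally on $b$. Let $\eta,g\in\RR^d$ and $\eta'\in\RR^j$ be independent standard Gaussian vectors. It suffices to find, outside an event of probability $Ce^{-cd^{1/3}}$, a point $(y,y')\in\cY$ for which
\begin{equation}\label{eq:aux}
\langle\eta,y\rangle+\sum_{l\le j}(\eta'_l-1)y'_l+|(y,y')|\langle g,x\rangle-\alpha\rho x_d
\end{equation}
is positive for all $x\in\cX_j$.

\smallskip\noindent\emph{Step 4: the auxiliary problem.}
Put
$$
y^*:=\max\{\eta,-\alpha b/2\},\qquad y:=y^*-\langle b,y^*\rangle b,\qquad y'_l:=(\eta'_l-1)_+,
$$
and $V:=\sum_i\eta_i^2\ind\{|\eta_i|>\alpha b_i/2\}$. Write $b_i=|z_i|/|z|$ with $z$ standard Gaussian. If $|z|\le2\sqrt d$, then $V\le\sum_iV_i$, where the variables $V_i:=\eta_i^2\ind\{|z_i|<4d^{-1/3}|\eta_i|\}$ are independent. They satisfy $\EE e^{V_i/4}\le1+Cd^{-1/3}$. Let $g^\circ:=(g_1,\dots,g_{d-1})$ consist of the first $d-1$ coordinates of $g$. By the exponential Markov inequality and the usual Gaussian and Bernstein bounds, the following hold outside an event of probability $Ce^{-cd^{1/3}}$:
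\begin{gather*}
V\le Cd^{2/3},\qquad \big||\eta|^2-d\big|\le d^{2/3},\qquad \big||g^\circ|^2-d\big|\le d^{2/3},\\
|\langle b,\eta\rangle|\le d^{1/3},\qquad |g_d|\le d^{1/3}/2,\qquad cj\le|y'|^2\le j .
\end{gather*}
We have $|y^*-\eta|^2\le V$ and $|\eta|^2-V\le|y^*|^2\le|\eta|^2$. Consequently
$$
|\langle b,y^*\rangle|\le Cd^{1/3}\le\alpha/2\qquad\text{and}\qquad d-Cd^{2/3}\le|y|^2\le2d,
$$
which shows that $(y,y')\in\cY$. The vector $y^*-\eta$ is non-negative, and on its support $y_i=-(\alpha/2+\langle b,y^*\rangle)b_i\le0$. Hence $\langle\eta,y\rangle\geq\langle y^*,y\rangle=|y|^2$. With $r:=|(y,y')|$, the first two terms of \eqref{eq:aux} therefore add up to at least $r^2$. Moreover $r|g_d|\le\alpha$, so that
$$
r\langle g,x\rangle\geq-\tfrac12r^2-\tfrac12|g^\circ|^2(1-x_d^2)-\alpha|x_d|.
$$
Thus \eqref{eq:aux} is at least
$$
\frac{r^2-|g^\circ|^2}2+\frac{dx_d^2}4-(1+\rho)d^{5/6}|x_d|\ \geq\ cj+\frac{dx_d^2}8-C(1+\rho)^2d^{2/3},
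$$
where $c$ and $C$ do not depend on $C_0$. For large $C_0$ this is positive on $\cX_j$ in both cases. The claim follows.

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{eq:change}, with $\PP$-probability at least $1-Ce^{-cd^{1/5}}$ we have $\rho\le d^{1/10}$ and $\tau_{j_*}\le2j_*$, and neither set $\cX_j$ contains a $j$-feasible vector. Consider this event and let $x\in Z'\setminus\{0\}$. If $|x|\geq\tau_{j_*}$, then $x/|x|$ is $j_*$-feasible, which is impossible. Also, $x/|x|$ is $0$-feasible and so lies outside $\cX_0$. Hence
$$
|x|\le C(1+\rho)^2d^{2/3}\qquad\text{and}\qquad |x_d|\le C(1+\rho)^3d^{1/2}.
$$
All moments of $\rho$ are finite and independent of $d$. On the exceptional event we use \eqref{eq:rough} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{cor:mom}
For $j\geq0$ and $q\geq1$, both $Z$ and $K$ satisfy
$$
\|A_j\|_q+\|T_j\|_q\le C_{j,q}\,d^{1+j/2},\qquad \|D\|_q\le C_qd^{2/3}.
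$$
Moreover, $\|k\|_q\le C_qd$, $\ \EE k=\EE\Phi(Z)=d$, and $\PP[k\le\delta d]\le8\delta$ for $\delta>0$.
\end{corollary}

\begin{proof}
Consider $Z$ first. The bound for $A_j$ follows from $h\le w$ and Minkowski's inequality. Since $k=\EE[\Phi(Z)\,|\,K]$, it implies the bounds for $k$ and $T_0=m$. Lemma~\ref{lem:facets} gives $\EE T_r\le\lambda\,\EE w(u)^{r+1}\le C_rd^{1+r/2}$ for every $r>0$. H\"older's inequality gives $T_j^q\le m^{q-1/2}T_{2jq}^{1/2}$, and the bound for $T_j$ follows by Cauchy--Schwarz. The bounds pass to $K$ by homogeneity, because $\EE[\xi^r\,|\,K]\geq1$ for $r\geq1$.

Lemma~\ref{lem:facets} with $f=1$ reads $d+\EE k=2\EE\Phi(Z)=2\EE k$, so $\EE k=d$. The set $Z_{u,t}$ contains a homothetic copy of $Z$ with ratio $(t+h(-u))/w(u)$. The hitting measure $\Phi$ is monotone and translation invariant. Hence $\Phi(Z_{u,t})\le x$ confines $t$ to an interval of length $xw(u)/\Phi(Z)$. Taking $f=\ind\{\Phi\le x\}$ we get $d\,\PP[\Phi(Z)\le x]\le2x$. Finally $\PP[\Phi(Z)\le2k\,|\,K]\geq\frac12$, so $\PP[k\le\delta d]\le2\PP[\Phi(Z)\le2\delta d]\le8\delta$.
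\end{proof}

\subsection{Moment identities from the cell count}

For $\kappa\geq0$ define the following functional of $Z$:
$$
\Lambda(\kappa):=\frac{\prod_i(1+\kappa t_i^2)^{-p}}{\av_Z(1+\kappa|y|^2)^{-p}}\,\exp\Big(\int_{[Z]}\big(1-(1+\kappa t^2)^{-p}\big)\,\dint\Theta\Big).
$$
Let $L_j$ be the coefficient of $\kappa^j$ in the Taylor series of $\log\Lambda$ at $0$. Direct expansion gives
\begin{equation}\label{eq:L}
\begin{gathered}
L_1=p(I_2-M),\qquad -2L_2=p(p+1)(A_4+I_4)-p^2I_2^2-pT_4,\\
|L_j|\le C\big(dT_{2j}+d^jA_{2j}+d^jD^{2j}\big)\qquad(j\le4).
\end{gathered}
\end{equation}
The next proof uses the Poisson average of \eqref{eq:count}, which is essentially a polynomial in the curvature. This polynomial also appears in \cite{HR} and \cite[Theorem~1.1]{GuKT}.

\begin{lemma}\label{lem:ident}
We have $\EE L_1=(d)_2$, $\ \EE[\frac12L_1^2+L_2]=(d)_4$ and
$$
\EE\big[\tfrac1{24}L_1^4+\tfrac12L_1^2L_2+\tfrac12L_2^2+L_1L_3+L_4\big]=(d)_8 .
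$$
\end{lemma}

\begin{proof}
Here $d$ is fixed, $r\to\infty$ and $\kappa=r^{-2}$. Summing the densities in Lemma~\ref{lem:dens} and using the homogeneity of $\fm$, we find for $F\geq0$ that
\begin{equation}\label{eq:poi}
\frac{d!}{2r^d}\sum_{n>d}e^{-r}\frac{r^n}{n!}\,C(n,d+1)\,\EE[F(rP_n);\,P_n\in\cP_o]=\EE[F(Z)\Lambda(\kappa)].
\end{equation}
Take $F=\ind\{D\le\sqrt r\}$ and $\delta:=r^{-1/2}/4$. If $rP_n$ has diameter greater than $\sqrt r$, then some spherical cell contains two points at geodesic distance $\delta$. Cover $\SS^d$ by $C_d\delta^{-d}$ caps of radius $\delta/10$. The two points lie in caps whose centres are at a distance between $4\delta/5$ and $6\delta/5$. A uniform hyperplane strictly separates two such caps with probability at least $c_d\delta$. So the expectations on the left of \eqref{eq:poi} differ from $1$ by at most $C_dr^de^{-c_dn/\sqrt r}$. With \eqref{eq:count} this gives
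$$
\EE[\Lambda(\kappa);\,D\le\sqrt r]=\sum_{j\geq0}(d)_{2j}\,\kappa^j+O(\kappa^5).
$$
On $\{D\le\sqrt r\}$ the function $\Lambda$ is bounded on $[0,\kappa]$ by $(1+\kappa D^2)^pe^{p\kappa\lambda D^3}\le C_d$. The first five derivatives of $\log\Lambda$ are bounded on $[0,\infty)$ by a polynomial in $m$ and $D$, and these two variables have finite moments of all orders. We may thus replace $\Lambda$ by its Taylor polynomial of degree $4$ and then drop the restriction on $D$, with a total error $O(\kappa^5)$. It remains to compare the coefficients of $\kappa$, $\kappa^2$ and $\kappa^4$.
\end{proof}

\begin{proposition}\label{prop:M}
We have $\|M(K)\|_4\le Cd^{3/2}$. For all sufficiently large $d$,
$$
\PP[M(K)\geq cd^{3/2}]\geq c .
$$
\end{proposition}

\begin{proof}
By \eqref{eq:L} and Corollary~\ref{cor:mom}, $\|L_j\|_q\le C_qd^{5j/2}$ for $j=2,3,4$. The last identity of Lemma~\ref{lem:ident} and H\"older's inequality show that $x:=\|L_1\|_4/d^{5/2}$ satisfies $x^4\le C(1+x+x^2)$. Hence $x\le C$.

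Put $\alpha^2:=\EE A_4(Z)$. By \eqref{eq:mu} and $\EE\Phi(Z)=d$ we have $\alpha^2\geq d^3/5$. The second identity and $I_4\geq I_2^2$ give $\EE L_1^2\geq p^2\alpha^2-p\,\EE T_4(Z)\geq p^2(\alpha^2-Cd^2)$. Since $I_2\le D^2$, these facts and the first identity imply
$$
|\EE M(Z)|\le Cd^{4/3},\qquad \|M(Z)\|_2\geq\alpha-Cd^{4/3},\qquad \|M(Z)\|_4\le Cd^{3/2}.
$$

We now remove the contribution of the size. As $T_2$ and $A_2$ are homogeneous of degrees $2$ and $3$,
$$
\xi^2M(K)=M(Z)+U,\qquad U:=(\Phi(Z)-k)\,\mu_2(Z)=k\xi^2(\xi-1)\,\mu_2(K).
$$
The moments of the gamma distribution give
\begin{gather*}
\EE[U\,|\,K]=2(1+\tfrac1k)\mu_2(K)\le4D(K)^2,\\
\EE[k^2\xi^4(\xi-1)^2\,|\,K]=(k+20)\,\EE[\xi^4\,|\,K]=\EE[(k\xi+16)\xi^4\,|\,K].
\end{gather*}
By \eqref{eq:mu}, it follows that $\EE U^2=\EE[(\Phi(Z)+16)\mu_2(Z)^2]\le\frac59\alpha^2+Cd^{8/3}$. Since $\EE[\xi^4\,|\,K]\le24$,
$$
\sqrt{24}\,\|M(K)\|_2\geq\|M(Z)\|_2-\|U\|_2\geq\big(1-\tfrac{\sqrt5}3\big)\alpha-Cd^{4/3}.
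$$
Thus $\widehat M:=(1+\frac1k)M(K)=\EE[M(Z)+U\,|\,K]$ satisfies $\|\widehat M\|_4\le Cd^{3/2}$ and $|\EE\widehat M|\le Cd^{4/3}$. For large $d$ also $\|\widehat M\|_2\geq cd^{3/2}$. By H\"older's inequality $\EE|\widehat M|\geq\|\widehat M\|_2^3/\|\widehat M\|_4^2\geq cd^{3/2}$, and therefore $\EE\widehat M_+\geq cd^{3/2}$ for large $d$. The Paley--Zygmund inequality for $\widehat M_+$ completes the proof.
\end{proof}

\section{Total variation bounds for the profiles of random cones}\label{sec:proofs}

From now on $t_i,T_j,A_j,\mu_j,I_j,D$ and $M$ refer to the shape $K$.

\subsection{Comparison with the flat model}

\begin{proposition}\label{prop:flat}
For all $n>d\geq1$ we have $\TV(P_n,\widetilde P_n)\le C\eps$.
\end{proposition}

\begin{proof}
We may assume $n\geq3d$, since otherwise $\eps\geq1/9$. Let $\cE:=\{k\le N,\,Y\le\frac12\}$. By \eqref{eq:beta} and Corollary~\ref{cor:mom}, $\PP[\cE^c]\le Cd^2/N^2$. On $\cE$ evaluate \eqref{eq:ell} at $s=Y/k$, and put $X:=(N-k)Y/(1-Y)$. Then $X\le2NY$ and $|X-k|\le2|NY-k|$. Taylor's formula gives
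$$
ps^2\mu_2-\tfrac12p(p+1)s^4\mu_4\le1-\bar\varphi(s)\le ps^2\mu_2 .
$$
Since $Y/(1-Y)\le1$, concavity of the logarithm and $\log(1+x)\geq x-x^2/2$ yield
$$
(N-k)\log\Big(1+\frac Y{1-Y}(1-\bar\varphi(s))\Big)\geq X\log(2-\bar\varphi(s))\geq X(ps^2\mu_2-2p^2s^4\mu_4).
$$
The left-hand side is the logarithm of the last factor in \eqref{eq:ell}. We also have $v\le1$ and $\sum_i\log\varphi(st_i)\geq-ps^2T_2$. As $M=T_2-k\mu_2$, we obtain
$$
\log\ell\geq\log\beta-ps^2M-2ps^2|NY-k|\,\mu_2-4p^2Ns^5A_4 .
$$
Now use \eqref{eq:beta}, \eqref{eq:b} and $k\mu_2^2\le A_4$, followed by Corollary~\ref{cor:mom} and Proposition~\ref{prop:M}:
\begin{equation}\label{eq:logell}
\EE[(\log\ell)_-;\cE]\le C\Big(\frac{d^2+d\,\EE|M|+d\,\EE\sqrt{A_4}}{N^2}+\frac{d^2\,\EE A_4}{N^4}\Big)\le C(\eps+\eps^2).
\end{equation}
The distance is at most $\PP[\cE^c]+\EE[(1-\ell)_+;\cE]$, and it is at most $1$. Since $(1-\ell)_+\le(\log\ell)_-$, the result follows.
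\end{proof}

\subsection{The distance between the shapes}

For the lower bounds we need to control $R(s)$ at every scale. For $B\geq1$ let $\cG_B$ be the set of shapes with
$$
d/B\le k\le Bd,\quad D^2\le Bd^{4/3},\quad \mu_2\le Bd,\quad T_4\le Bd^3,\quad |M|\le Bd^{3/2}.
$$
By Corollary~\ref{cor:mom}, Proposition~\ref{prop:M} and $\mu_2=A_2/k$,
\begin{equation}\label{eq:good}
\lim_{B\to\infty}\,\sup_d\,\PP[K\notin\cG_B]=0 .
\end{equation}

\begin{lemma}\label{lem:R}
For every $B\geq1$ there are $c_B>0$ and $d_B$ such that, for $d\geq d_B$, $K\in\cG_B$ and $s>0$,
$$
\log R(s)\le\max\big\{-d,\ ps^2(2D^2-M)-c_Bs^4d^5\big\}.
$$
\end{lemma}

\begin{proof}
In this proof constants may depend on $B$, and $d$ is large. We have $v(s)\geq\varphi(sD)$, $G(s)\le sk$ and $G'(s)=\lambda\int h\,\varphi(sh)\,\dint\sigma\geq k\varphi(sD)$. Therefore
\begin{equation}\label{eq:logR}
\log R(s)\le-p\sum_i\log(1+s^2t_i^2)-k\log\bar\varphi(s)+2p\log(1+s^2D^2).
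\end{equation}
By \eqref{eq:mu}, $\mu_2\geq cd$, and so $T_2=k\mu_2+M\geq cd^2$. Put $z:=s^2d^2$.

Suppose first that $z\geq1$. The function $f(x)=\log(1+s^2x)/x$ is convex and decreasing, and $T_4/T_2\le Cd$. Jensen's inequality with weights $t_i^2/T_2$ gives
$$
\sum_i\log(1+s^2t_i^2)\geq T_2\,f(T_4/T_2)\geq cd\log(1+z/d).
$$
This absorbs the last term of \eqref{eq:logR}, because $\log(1+s^2D^2)\le Bd^{1/3}\log(1+z/d)$. Since $G$ is increasing, $\sqrt z\,\bar\varphi(s)\geq\bar\varphi(1/d)\geq e^{-p\mu_2/d^2}\geq e^{-B}$. Hence, for some $c_1>0$,
$$
d^{-1}\log R(s)\le-c_1d\log(1+z/d)+B^2+\tfrac B2\log z .
$$
The expression $d\log(1+z/d)$ increases with $d$. For $d\geq B/c_1$ the first term is therefore at most $-B\log(1+c_1z/B)$. So there is $z_0=z_0(B)$ with $\log R(s)\le-d$ whenever $z\geq z_0$.

Now let $z\le z_0$. By Markov's inequality $\nu(t^2\le2\mu_2)\geq\frac12$. As $\nu$ has a non-increasing density, $\nu(t^2\le\mu_2/2)\geq\frac14$. Using $\varphi(t)\geq e^{-pt^2}$ and $e^x\geq1+x+x_+^2/2$, we get
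$$
\bar\varphi(s)\geq e^{-ps^2\mu_2}\int e^{ps^2(\mu_2-t^2)}\,\nu(\dint t)\geq e^{-ps^2\mu_2}\Big(1+\frac{(ps^2\mu_2)^2}{32}\Big).
$$
Since $ps^2\mu_2\geq cz$ and $z\le z_0$, the second term of \eqref{eq:logR} is at most $ps^2k\mu_2-cdz^2$. The first is at most $-ps^2T_2+\frac12ps^4T_4\le-ps^2T_2+Bz^2$, and the third is at most $2ps^2D^2$. Adding these bounds proves the lemma, as $dz^2=s^4d^5$.
\end{proof}

In particular, for $d\geq d_B$, $K\in\cG_B$ and $x=s^2d^{5/2}$,
\begin{equation}\label{eq:Rx}
\log R(s)\le\max\{-d,\ 3Bx-c_Bx^2\}\le C_B .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We have $\sh(\widetilde P_n)=K$ unless $k>N$, and $\PP[k>N]\le C\eps$. So the upper bound follows from Proposition~\ref{prop:flat}. For the lower bound, \eqref{eq:R} gives
\begin{equation}\label{eq:shapeTV}
\TV(\sh(P_n),K)=\EE(1-\varrho)_+,\qquad \varrho:=\beta\,\ind\{k\le N\}\,\EE[R(\zeta)\,|\,K].
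\end{equation}
By \eqref{eq:beta} and $\zeta\geq Y/k$, on $\{k\le N\}$ we have
\begin{equation}\label{eq:zeta}
\PP[\zeta^2d^{5/2}\geq\delta^2\eps\,|\,K]\geq1-\delta\qquad(0<\delta<1).
\end{equation}

\smallskip\noindent\emph{Large dimensions.}
By Proposition~\ref{prop:M} and \eqref{eq:good}, there is a universal $B$ such that the event $\{K\in\cG_B,\ M\geq cd^{3/2}\}$ has probability at least $c$ for all large $d$. On this event $2D^2\le M/2$ for large $d$. Lemma~\ref{lem:R} then gives $R(s)\le\exp(-c\min\{1,s^2d^{5/2}\})$ for all $s>0$. By \eqref{eq:zeta} with $\delta=\frac12$, we get $1-\varrho\geq c\min\{1,\eps\}$ on this event. This proves the lower bound for $d\geq d_0$, with $d_0$ universal.

\smallskip\noindent\emph{The remaining dimensions.}
Fix $d<d_0$. The distance is positive for each $n$, because $P_n$ can be unbounded. It thus suffices to show that $\liminf_nn^2\EE(1-\varrho)_+>0$. For fixed $K$, as $s\to0$,
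$$
R(s)=1+pHs^2+O(s^4),\qquad H:=I_2-T_2+(k+2)\mu_2 ,
$$
and $G(s)=sk+O(s^3)$. Formula \eqref{eq:R}, used with $N=k$, shows that $\int_0^1R(G^{-1}(y))y^{k-1}\dint y$ is finite almost surely. The contribution of $\{Y>\frac12\}$ to $\EE[R(\zeta)\,|\,K]$ is therefore exponentially small in $n$, and almost surely
$$
n^2\big(\EE[R(\zeta)\,|\,K]-1\big)\to p(1+\tfrac1k)H .
$$
By Lemma~\ref{lem:dens}, with positive probability $K$ lies between two centred balls whose radii $r_1\le r_2$ satisfy $r_2^2<\frac32r_1^2$. In this case $I_2\le\frac d{d+2}r_2^2\le\frac d3r_2^2$ and $\mu_2\le\frac13r_2^2$. Since $m\geq2$, we get $H\le\frac{m+2}3r_2^2-mr_1^2<0$. Now use $\beta\le1$ and Fatou's lemma.

\smallskip\noindent\emph{Convergence to $1$.}
If $\eps\to\infty$, then $d\to\infty$. By \eqref{eq:Rx} and \eqref{eq:zeta}, $\varrho\to0$ uniformly on $\cG_B$ for every $B$. The claim follows from \eqref{eq:good} and \eqref{eq:shapeTV}.
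\end{proof}

\subsection{The distance between the sizes}

Put $\theta:=\log(a/N)$. For a fixed integer $1\le k\le N$, let $Y$ be beta distributed as above and let $\Gamma_k$ be gamma distributed with shape parameter $k$ and rate $1$. Define $\delta_k:=\TV(aY,\Gamma_k)$, and set $\delta_k:=1$ for $k>N$. Conditioning on the shape gives
\begin{equation}\label{eq:sizeTV}
\TV(a\widetilde P_n,Z)=\EE\,\delta_k .
\end{equation}
For $a=N$, estimates of the following kind go back to Diaconis and Freedman \cite{DF}.

\begin{lemma}\label{lem:bg}
For all $k\geq1$ we have $\delta_k\le k/N+\sqrt k\,|\theta|$. If $k\le N/2$, then also
$$
\delta_k\geq c\min\{1,\ k/N+\sqrt k\,|\theta|\}.
$$
\end{lemma}

\begin{proof}
We may assume $k<N$. The density of $aY$ with respect to the law of $\Gamma_k$ is
\begin{equation}\label{eq:psi}
e^{\psi(x)}=(N)_k\,a^{-k}(1-x/a)_+^{N-k}\,e^x .
\end{equation}
For $a=N$ it is maximal at $x=k$. The maximum is at most $(1-k/N)^{-1/2}$, because $j!\,e^jj^{-j-1/2}$ decreases in $j$. Hence $\TV(NY,\Gamma_k)\le k/N$. The Hellinger affinity of $e^\theta\Gamma_k$ and $\Gamma_k$ is $\cosh(\theta/2)^{-k}\geq e^{-k\theta^2/8}$, so their distance is at most $\sqrt k\,|\theta|/2$. This proves the upper bound.

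For $\theta\geq2$ the lower bound holds because $\PP[\Gamma_k\le2k]\geq\frac12$, whereas $\PP[aY\le2k]\le2e^{-2}$ by \eqref{eq:beta}. Let $\theta<2$. Then $\psi''\le-c/N$ on $(0,a)$, and $\psi=-\infty$ on $[a,\infty)$. Taking second differences, we see that for each $x\in[k,k+\sqrt k]$ one of $|\psi(x)|$, $|\psi(x+\sqrt k)|$, $|\psi(x+2\sqrt k)|$ is at least $ck/N$. The density of $\Gamma_k$ is at least $c/\sqrt k$ on $[k,k+3\sqrt k]$. Therefore
$$
\delta_k=\tfrac12\EE|e^{\psi(\Gamma_k)}-1|\geq ck/N .
$$
The log-density of $e^\theta\Gamma_k$ with respect to $\Gamma_k$ is affine with slope $1-e^{-\theta}$. The same argument with first differences gives $\TV(e^\theta\Gamma_k,\Gamma_k)\geq c\min\{1,\sqrt k\,|\theta|\}$. By the triangle inequality, $\delta_k\geq c\min\{1,\sqrt k\,|\theta|\}-k/N$. The two lower bounds together give the claim.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:fixed}}

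\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The two-sided bound.} Shapes are invariant under dilations, so Theorem~\ref{thm:shape} gives
\begin{equation}\label{eq:low1}
\TV(aP_n,Z)\geq c\min\{1,\eps\}.
\end{equation}
This settles the case $\eps\geq1/81$. Otherwise $N\geq8d$. By Corollary~\ref{cor:mom}, $\EE k=d$ and $\PP[d/32\le k\le4d]\geq\frac12$. Hence \eqref{eq:sizeTV} and Lemma~\ref{lem:bg} give
$$
\TV(a\widetilde P_n,Z)\asymp\min\{1,\ d/n+\sqrt d\,|\theta|\}.
$$
By Proposition~\ref{prop:flat}, $\TV(aP_n,Z)$ differs from the left-hand side by at most $C\eps$. This proves the upper bound. By \eqref{eq:low1} it also gives $\eps+\TV(a\widetilde P_n,Z)\le C\,\TV(aP_n,Z)$, which is the lower bound.

\smallskip\noindent\emph{Sequences with $\Delta\to\infty$.}
We may pass to subsequences. The case $\eps\to\infty$ is covered by Theorem~\ref{thm:shape}, so let $\eps$ be bounded and $\sqrt d\,|\theta|\to\infty$.

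Suppose that $d$ is constant. Since $NP_n\to Z$ in total variation as $n\to\infty$, the variables $\log\Phi(NP_n)$, $n>d$, restricted to $\{P_n\in\cP_o\}$, form a tight family. As $|\theta|\to\infty$, the statistic $\log\Phi$ asymptotically separates $aP_n$ from $Z$.

Suppose that $d\to\infty$. Fix $B$ and let $\cA:=\{sK:K\in\cG_B,\ |s-1|\le B/\sqrt d\}$. By Chebyshev's inequality, $\PP[Z\notin\cA]\le\PP[K\notin\cG_B]+1/B$. On $\cG_B$ and for $s\le2/N$ we have
$$
0\le1-\frac{G(s)}{sk}\le ps^2\mu_2=O(d^{-1/2}).
$$
By \eqref{eq:beta}, $\sqrt d\,(NY/k-1)$ is bounded in probability on $\cG_B$. The same therefore holds for $\sqrt d\,(N\zeta-1)$. By \eqref{eq:R} and \eqref{eq:Rx},
$$
\PP[aP_n\in\cA]\le C_B\,\PP\big[K\in\cG_B,\ |e^\theta N\zeta-1|\le B/\sqrt d\,\big]\to0 .
$$
Letting $B\to\infty$ shows that the distance tends to $1$.

\smallskip\noindent\emph{Sequences with bounded $\Delta$.}
We show that the distance cannot tend to $1$, again passing to subsequences. If $n$ and $d$ are constant, we may assume that $a$ converges in $(0,\infty)$. On simplices the density of $aP_n$ is positive and continuous in $a$. By Fatou's lemma its overlap with the density of $Z$ stays bounded away from $0$.

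Otherwise $n\to\infty$, and then $d/n\to0$. Write $X\lhd X'$ for contiguity: any sets whose probabilities tend to $0$ under $X'$ have the same property under $X$. This holds if the negative part of the log-density of $X'$ with respect to $X$ is tight under $X$. We have
$$
Z\ \lhd\ e^\theta Z\ \lhd\ a\widetilde P_n\ \lhd\ aP_n .
$$
In the first relation the log-density is $(1-e^{-\theta})\Phi(Z)-k\theta$, which is bounded in $L^1$ because $\sqrt d\,|\theta|$ is bounded. In the second the distance is at most $d/N\to0$. The third follows from \eqref{eq:logell} and $\PP[\cE^c]\to0$. Thus $Z\lhd aP_n$, which excludes convergence of the distance to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Proposition~\ref{prop:flat} we may replace $P_n$ by $\widetilde P_n$. Write $\Phi=\Phi(Z)$. On the set $\cA:=\{m+\Phi\le\sqrt n/2\}$, formula \eqref{eq:psi} shows that the density of $n\widetilde P_n$ with respect to the law of $Z$ equals
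$$
e^\Phi\Big(1-\frac\Phi n\Big)^{n-m}\prod_{i=0}^{k-1}\Big(1-\frac{d+i}n\Big)=1+\frac{\Psi}{2n}+O\Big(\frac{(m+\Phi)^4}{n^2}\Big).
$$
Here we used $\Psi=2m\Phi-\Phi^2-2dk-k(k-1)$. All moments of $m+\Phi$ are finite. Hence the error term has expectation $O(n^{-2})$, and $\EE[1+|\Psi|;Z\notin\cA]=O(n^{-2})$. Given $k$, the variable $\Phi$ has mean and variance $k$, so $\EE\Psi=0$. Comparing total masses gives $\PP[n\widetilde P_n\notin\cA]=O(n^{-2})$, and the expansion follows. Finally $\EE|\Psi|>0$, because the conditional law of $\Phi$ has no atoms.
\end{proof}

\end{document}
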